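\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear]{natbib}
\usepackage[parfill]{parskip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Sgn}{\mathsf{Sgn}}
\newcommand{\Gau}{\mathsf{Gau}}
\newcommand{\HPC}{\mathrm{HPC}}
\newcommand{\PDS}{\mathrm{PDS}}
\newcommand{\Ctx}{\mathsf{C}}
\newcommand{\tY}{\mathcal{Y}}
\newcommand{\tW}{\mathcal{W}}
\newcommand{\clip}{\operatorname{clip}}

\title{Hardness of Planted Tensor Problems of Every Order\\
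from Hypergraphic Planted Clique of One Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computational lower bounds for order-$K$ tensor problems usually assume that planted clique is hard in $K$-uniform hypergraphs. Each order has its own conjecture, and the conjectures become stronger as $K$ grows. We show that the near-threshold version of this hierarchy collapses. Consider detecting a planted set of size $N^{1/2-\eps}$ whose hyperedges have bias $N^{-\eps}$. For partite planted sets, hardness for all $\eps>0$ at order $4$ is equivalent to the same statement at every order $K\ge4$. For uniformly random planted sets, the same holds with $8$ in place of $4$. Consequently, the hypergraphic planted clique conjecture at one fixed order implies the $p^{K/4}$ threshold of tensor PCA and the $p^{-K/2}$ threshold of degree-corrected multiway clustering for all $K$. The proof is a reduction that raises the order of a tensor and keeps its signal near the computational threshold. It uses the hardness assumption a second time, to show that the additional noise entries are pseudorandom.
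\end{abstract}

\section{Introduction}

Many tensor problems can be solved statistically at signal levels where no efficient algorithm is known. Multiway clustering is a basic example. In the order-$K$ degree-corrected tensor block model (dTBM) of dimension $p$, \citet{hu2022} locate the statistical limit at signal-to-noise ratio $p^{-(K-1)}$ and the computational limit at $p^{-K/2}$. Their computational lower bound assumes the hypergraphic planted clique (HPC) conjecture for $K$-uniform hypergraphs. Lower bounds for tensor SVD, tensor PCA and subtensor detection have the same form.

These results rest on an infinite sequence of assumptions. A slice of a tensor is a tensor of lower order, so hardness passes easily from order $K+1$ to order $K$. The other direction is the difficult one. \citet{luo2020} ask for it at the bottom of the sequence, from graphs to hypergraphs, so that tensor lower bounds could share a common foundation. It is natural to ask whether any finite order can serve as such a foundation.

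There is a reason to expect a negative answer. Near its threshold, an order-$K$ instance has about $N^{K/2}$ planted entries, each carrying a nearly constant amount of information. A reduction that raises the order must therefore create about $\sqrt N$ times more planted entries than it receives. It must also place them among $N$ times more noise entries, which have to look independent. Splitting entries into independent copies does not achieve this, because splitting conserves the total signal. We show that the answer is nevertheless positive.

{\bf Our contributions.}
\begin{itemize}[leftmargin=*]
\item We prove that the near-threshold planted dense subhypergraph hypotheses of all orders $K\ge K_0$ are equivalent. Here $K_0=4$ for the partite prior and $K_0=8$ for the uniform prior (Theorem~\ref{thm:main}).
\item We derive the computational limits of tensor PCA, for every order and polynomial aspect ratio, and of the dTBM, for every order, from the HPC conjecture at order $K_0$ alone (Corollaries~\ref{cor:pca} and~\ref{cor:dtbm}).
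\item We give a polynomial-time reduction from order $r$ to order $r+1$ whose loss relative to the threshold has an arbitrarily small exponent (Theorem~\ref{thm:step}). To our knowledge, it is the first order-increasing reduction with this property.
\end{itemize}
We do not obtain a reduction from ordinary planted clique, and our conclusions at higher orders concern bias $N^{-\eps}$ rather than exact cliques. Section~\ref{sec:compare} discusses both limitations.

{\bf Related work.} Table~\ref{tab:comp} lists the closest results.
\begin{itemize}[wide]
\item \textit{Lower bounds from HPC.} \citet{zhang2018} base the hardness of order-3 tensor SVD on HPC. \citet{luo2022}, \citet{han2022} and \citet{hu2022} treat clustering at general orders. \citet{brennan2020} introduce the partite conjecture and derive tensor PCA lower bounds from it, and \citet{lou2025} extend these to non-Gaussian noise. In these works, the order of the assumption grows with the order of the target.

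\item \textit{Reductions between orders.} \citet{bresler2026} relate noisy XOR and tensor PCA problems of different orders. Their main results pass from higher to lower order, for example from tensor PCA of order 7 to order 4.

\item \textit{Hardness amplification.} \citet{hirahara2024} show that many forms of the planted clique conjecture are equivalent. \citet{nagda2025} show that, under this conjecture, no efficient test has a larger advantage than low-degree polynomials. Lemma~\ref{lem:amp} adapts their argument of removing the low-degree part of a test and then applying noise. Definition~\ref{def:contig} is a quantitative form of algorithmic contiguity; see \citet{li2026}.

\item \textit{Other tools.} The conversion of signs to Gaussians and Gaussian cloning come from \citet{ma2015} and \citet{brennan2018}. Orthogonal designs that spread a partite planted set appear in \citet{brennan2020}, who also produce negative covariance spikes, by a different method. \citet{bresler2025} use a polynomial of independent copies to remove small errors from a mean. The hybrid argument is standard in the theory of pseudorandomness \citep{yao1982}.
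\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & Target of order $K$ & Assumption\\
\midrule
\citet{brennan2020} & tensor PCA & partite HPC, order $K$\\
\citet{luo2022} & planted subtensors & HPC, order $K$\\
\citet{han2022}, \citet{hu2022} & tensor block models & HPC, order $K$\\
\citet{bresler2026} & tensor PCA & XOR or tensor PCA, larger order\\
This paper & all three, near threshold & partite HPC, order $4$; or HPC, order $8$\\
\bottomrule
\end{tabular}
\caption{Assumptions used for lower bounds at order $K$.}\label{tab:comp}
\end{table}

{\bf Notation.} We write $[N]=\{1,\ldots,N\}$, $\one$ for an all-ones vector, and $\norm{\cdot}$ for the Euclidean or operator norm. A \emph{sign} is a $\{\pm1\}$-valued random variable, and $\clip$ is truncation to $[-1,1]$. Asymptotics are in the planted size $k$. A quantity is \emph{negligible} if it is $k^{-\omega(1)}$, and an event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. \emph{Efficient} means randomized polynomial time. As usual for Gaussian reductions, we describe algorithms over the reals; see \citet{ma2015} for discretization.

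{\bf Organization.} Section~\ref{sec:model} defines the models and assumptions. Section~\ref{sec:limits} states the collapse and its consequences. Section~\ref{sec:alg} presents the reduction, and Section~\ref{sec:compare} discusses its scope. Section~\ref{sec:sketch} outlines the analysis. Complete proofs are in the Appendix.

\section{Model formulation and motivations}\label{sec:model}

\subsection{Planted tensor models}

Let $x\in\{0,1\}^N$ be the indicator of a planted set of size $k$. We consider two priors. Under the \emph{uniform prior}, the set is a uniformly random $k$-subset of $[N]$. Under the \emph{partite prior}, $[N]$ is divided into $k$ known blocks of equal size, and the set contains one independent uniform element of each block. The prior is fixed throughout each statement.

Let $b\in\{0,1\}$ denote the hypothesis, with $b=0$ the null. We use three testing problems of order $K$. In each, the entries are independent given $x$.
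\begin{itemize}[leftmargin=*]
\item $\Hyp_K(N,\mu)$: each $K$-subset $e\subset[N]$ carries a sign with mean $b\mu\prod_{i\in e}x_i$.
\item $\Sgn_K(N,\mu)$: we observe a tensor of signs with mean $b\mu x^{\otimes K}$.
\item $\Gau_K(N,\mu)$: we observe $b\mu x^{\otimes K}+\tW$, where $\tW$ has i.i.d.\ $N(0,1)$ entries.
\end{itemize}
The first is the planted dense subhypergraph problem, and $\Hyp_K(N,1)$ is HPC detection.

\subsection{Motivating examples}

\paragraph{Tensor PCA} We observe
\begin{equation}\label{eq:pca}
\tY=b\lambda\,v_1\otimes\cdots\otimes v_K+\tW\in\bbR^{p_1\times\cdots\times p_K},
\end{equation}
where the $v_j$ are independent random unit vectors. They are uniform on the sphere under the \emph{spherical prior}, and uniform on $\{\pm p_j^{-1/2}\}^{p_j}$ under the \emph{Rademacher prior}.

\paragraph{Degree-corrected multiway clustering} The Gaussian dTBM is
\[
\tY(i_1,\ldots,i_K)=\mathcal S\big(z_1(i_1),\ldots,z_K(i_K)\big)\prod_{j=1}^K\theta_j(i_j)+\sigma\tW(i_1,\ldots,i_K),\qquad i_j\in[p],
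\]
with clusterings $z_j$, positive degrees $\theta_j$ and core tensor $\mathcal S$. Let $\Delta_{\min}$ be the smallest distance between two normalized rows of an unfolding of $\mathcal S$. Following \citet{hu2022}, the class $\mathcal P(\gamma)$ requires $\Delta_{\min}^2/\sigma^2=p^\gamma$ and degrees with average one in each cluster. It also requires cluster sizes between $c_1$ and $c_2$ times the average size, and core rows with norms in $[c_3,c_4]$. We take $0<c_1<1<c_2$ and $0<c_3<c_4$. The loss $\ell(\hat z,z)$ is the fraction of misclustered indices, minimized over relabelings.

\subsection{Hardness assumptions}

A problem is \emph{hard} if no efficient test has type I plus type II error tending to $0$ along an infinite sequence of $k$. It is \emph{strongly hard} if this sum tends to $1$ for every efficient test. Efficiently computable sequences $N=N(k)$ and $\mu=\mu(k)$ are \emph{admissible} if, for some $\eps>0$ and all large $k$,
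\[
k^{2+\eps}\le N\le k^{1/\eps},\qquad k^{-1/\eps}\le\mu\le k^{-\eps}.
\]
Under the partite prior we also require that $k$ divides $N$.

\begin{defn}[Hypotheses of order $K$]
The hypothesis $\HPC_K$ states that $\Hyp_K(N,1)$ is hard for every admissible $N$. The hypothesis $\PDS_K$ states that $\Hyp_K(N,\mu)$ is hard for every admissible $(N,\mu)$.
\end{defn}

For the uniform prior, $\HPC_K$ follows from Conjecture~1 of \citet{luo2020}, which is also the conjecture used by \citet{hu2022}. For the partite prior, it follows from the conjecture $k\text{-}\textsc{hpc}^K$ of \citet{brennan2020}. The easy implications are
\[
\HPC_K\ \Longrightarrow\ \PDS_K\ \Longrightarrow\ \PDS_{K-1}.
\]

\section{Computational critical values from a fixed order}\label{sec:limits}

Let $K_0=4$ for the partite prior and $K_0=8$ for the uniform prior.

\begin{thm}[Collapse of the hierarchy]\label{thm:main}
\leavevmode
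\begin{itemize}[wide]
\item \textbf{Equivalence.} For every $K\ge K_0$, $\PDS_K$ holds if and only if $\PDS_{K_0}$ holds.
\item \textbf{Impossibility.} Assume $\PDS_{K_0}$, which is implied by $\HPC_{K_0}$. Then $\Hyp_K(N,\mu)$, $\Sgn_K(N,\mu)$ and $\Gau_K(N,\mu)$ are strongly hard for every fixed $K\ge2$ and every admissible $(N,\mu)$.
\end{itemize}
\end{thm}

The exponent $1/2$ for the planted size cannot be improved. The sum of all entries detects the signal when $\mu k^K\gg N^{K/2}$, which includes $k=N^{1/2+\eps}$ with $\mu=N^{-\eps}$.

\begin{cor}[Tensor PCA]\label{cor:pca}
Assume $\PDS_{K_0}$ for either prior. Fix $K\ge2$, $\eps>0$ and rational $a_1,\ldots,a_K>0$, and let $p_j=\lceil p^{a_j}\rceil$. Model~\eqref{eq:pca} with the spherical prior is strongly hard as $p\to\infty$ whenever
\[
\lambda\le(p_1\cdots p_K)^{1/4-\eps}.
\]
Under the partite assumption, the same holds for the Rademacher prior with $p_1=\cdots=p_K=p$.
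\end{cor}

\begin{cor}[Computational critical value of the dTBM]\label{cor:dtbm}
Assume $\PDS_{K_0}$ for either prior. Fix $K\ge2$ and $\gamma<-K/2$, and take two clusters on each mode. Every efficient estimator satisfies
\[
\liminf_{p\to\infty}\ \sup_{\mathcal P(\gamma)}\ \max_{j\in[K]}\E\,\ell(\hat z_j,z_j)\ge\frac1{10K}.
\]
Under the partite assumption, this remains true when all degrees equal one.
\end{cor}

\citet{hu2022} give an efficient algorithm for exact recovery when $\gamma>-K/2$, under regularity conditions on the degrees. A single conjecture of order four therefore accounts for their critical value at every order.

\section{Polynomial-time order-increasing reduction}\label{sec:alg}

\subsection{The construction}

Fix $r\ge K_0$ and a small rational $\eps>0$. We work with
\[
q=2^{\lceil(1+\eps)\log_2k\rceil},\qquad N=N_\eps=kq\in[k^{2+\eps},2k^{2+\eps}].
\]
The output has rows $a\in[N]^{r-1}$ and columns $w\in[N]^2$. Each row of the input supplies a few \emph{seeds} in $\bbR^N$. We expand them into $N^2$ output entries using \emph{tables}, which are also extracted from the input and are shared by all rows. An output entry is built from products of $f$ factors, and each factor contracts a table with $h$ seeds, where
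\[
(f,h)=(2,2)\ \text{ for the partite prior},\qquad (f,h)=(1,4)\ \text{ for the uniform prior}.
\]
In both cases $fh=4$ and $2h=K_0$.

Let $m=30r$ and $t=2m-1$. The multilinear extension of majority on $t$ bits is
\[
\phi(u)=\sum_{I\subset[t]:\,|I|\ge m}\ \prod_{i\in I}u_i\prod_{i\notin I}(1-u_i).
\]
All its monomials have degree at least $m$, and $\phi(\one-u)=1-\phi(u)$. Hence
\begin{equation}\label{eq:flat}
\phi(y\one+u)-y=\begin{cases}\phi(u),&y=0,\\-\phi(-u),&y=1.\end{cases}
\end{equation}
Applying $\phi$ therefore suppresses small errors around both $0$ and $1$. The remaining parameters are
\begin{equation}\label{eq:par}
\begin{gathered}
\mu_0=\nu=k^{-\eps},\qquad
\mu=\frac{\mu_0}{\sqrt{6t}}\Big(\frac{k^2}{N}\Big)^{r/2},\qquad
\beta=\mu^{h+1}\Big(\frac{k^2}{N}\Big)^{h/2},\\
\delta=\frac{\mu_0}{\log^2k}\Big(\frac{k^2}{N}\Big)^{h/2+1},\qquad
\kappa=\Big(\frac{\beta\delta}{\log^2k}\Big)^{2t},\qquad
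\mu_*=\frac{\nu\kappa}{2}.
\end{gathered}
\end{equation}
For large $k$, each lies in $[k^{-C\eps},1]$, where $C$ depends only on $r$.

\begin{algorithm}[ht]
\caption{From order $r$ to order $r+1$}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} an instance of $\Gau_r(N,\mu_0)$.
\State Produce tensors $V^{ijl}$ of order $r$ and $M^{ij}$ of order $2+h$, for $i\in[t]$, $j\in[f]$, $l\in[h]$. Their means are $b\mu x^{\otimes r}$ and $b\mu x^{\otimes(2+h)}$, and their noises are independent standard Gaussian.
\State View each table $M^{ij}$ as a matrix with rows $M^{ij}_w\in\bbR^{N^h}$, $w\in[N]^2$.
\For{$a\in[N]^{r-1}$}
\State Form the seeds $s^{ijl}=V^{ijl}(a,\cdot)/\norm{V^{ijl}(a,\cdot)}$ and set $\xi^{ij}=s^{ij1}\otimes\cdots\otimes s^{ijh}$.
\State For $w\in[N]^2$ and $i\in[t]$, compute $\zeta^i_w=\prod_{j=1}^f\big(\ang{M^{ij}_w,\xi^{ij}}/\beta\big)$.
\State Draw independent signs $\mathcal O(a,w)$ with means $\clip\big(\mu_*\phi(\zeta_w^1,\ldots,\zeta_w^t)\big)$.
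\EndFor
\Statex \textbf{Output:} the order-$(r+1)$ tensor $\mathcal O$.
\end{algorithmic}
\end{algorithm}

Line 1 is a linear operation followed by added noise (Lemma~\ref{lem:lin}). Each $V^{ijl}$ is obtained by scaling the input by $\mu/\mu_0$. Each $M^{ij}$ is obtained by summing over the last $r-2-h$ indices and scaling by $(\mu/\mu_0)k^{-(r-2-h)}$. The combined map has squared norm at most $(\mu/\mu_0)^2\,6t\,(N/k^2)^r=1$.

\subsection{Guarantee}

\begin{thm}[Raising the order]\label{thm:step}
Let $r\ge K_0$ and assume $\PDS_r$. There is $\eps_0>0$, depending only on $r$, such that the following holds for every rational $\eps\in(0,\eps_0]$ and each $b\in\{0,1\}$. Under hypothesis $b$, every efficient test accepts the output of Algorithm~\ref{alg:main} and an instance of $\Sgn_{r+1}(N_\eps,\mu_*)$ with probabilities that differ by $o(1)$.
\end{thm}

\section{Comparison with reductions in total variation}\label{sec:compare}

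The reductions in Table~\ref{tab:comp} that precede ours approximate the target law in total variation. Theorem~\ref{thm:step} asserts only computational indistinguishability, which is enough to transfer hardness. A test for order $r+1$ either works on the output of Algorithm~\ref{alg:main}, or it can tell this output from a true instance. In both cases we obtain a test of order at most $r$.

\begin{rmk}[The vanishing bias]
For constant $\mu$, a search over sets of size $O((\log N)^{1/(K-1)})$ solves $\Hyp_K(N,\mu)$ in time $\exp(O((\log N)^{K/(K-1)}))$. This exponent decreases with $K$. A polynomial-time reduction from HPC of order $K_0$ to constant bias at a higher order would therefore beat exhaustive search for HPC by an unbounded factor in the exponent. This is why we state the equivalence for bias $N^{-\eps}$.
\end{rmk}

\begin{rmk}[The starting order]
Our tables have order at least four, so the construction does not start from graphs or from $3$-uniform hypergraphs. The question of \citet{luo2020} about ordinary planted clique is not settled here. The partite prior is used to turn a planted set into an exact vector of signs, and this accounts for the difference between $4$ and $8$.
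\end{rmk}

\section{Proof sketches}\label{sec:sketch}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:step} by induction. For Theorem~\ref{thm:step}, the rows of $\mathcal O$ are independent given $x$ and the tables. By a hybrid argument, it suffices to show that one row looks ideal to an efficient observer who knows $x$ and the tables but not the seeds. The observer's advantage must be much smaller than $N^{-(r-1)}$.

\paragraph{Simulation} We generate the tables and one row from a second planted instance, whose hidden set determines the seeds. Given a noisy linear measurement of a Gaussian table row in direction $\xi$, that row has a shifted mean and a reduced variance along $\xi$. Both effects can be produced exactly from one spiked tensor of order $2h$. For the partite prior, the two factors share a hidden sign, which cancels in their product.

\paragraph{Amplification} The simulation and reverse hypercontractivity show that an efficiently recognizable event that is very rare for an ideal row is also rare for a true row. After mild noise, this bounds every efficient test by the low-degree moments of the row. The polynomial $\phi$ makes these moments small. Its degree depends on $r$ but not on $\eps$, so the total loss of signal is $k^{-O(\eps)}$.

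\appendix
\section{Proofs}

Each main proof is followed by the lemmas it uses. No lemma depends on either theorem.

\subsection{Preliminaries}

We use two classical inequalities.
\begin{itemize}[leftmargin=*]
\item \emph{Reverse hypercontractivity} \citep{borell1982,mossel2006}. Let $W,W'$ be independent standard Gaussian vectors and $Z=\frac12W+\frac{\sqrt3}2W'$. For nonnegative functions $F$ and $G$,
\begin{equation}\label{eq:rev}
\E[F(W)G(Z)]\ge\big(\E\sqrt{F(W)}\big)^2\big(\E\sqrt{G(Z)}\big)^2.
\end{equation}
\item \emph{Bonami's lemma} \citep[Chapter 9]{odonnell2014}. A polynomial $\pi$ of degree at most $D$ in independent uniform signs satisfies $\norm{\pi}_4^2\le3^D\norm{\pi}_2^2$.
\end{itemize}

\begin{defn}[Efficient contiguity]\label{def:contig}
For sequences of laws $P$ and $Q$, write $P\lhd Q$ if for every $A>0$ there is $A'>0$ such that every efficient test $T$ satisfies, for all large $k$,
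\[
Q(T\text{ accepts})\le k^{-A'}\quad\Longrightarrow\quad P(T\text{ accepts})\le k^{-A}.
\]
The exponent $A'$ does not depend on $T$.
\end{defn}

Suppose $P$ is the law of a pair $(\Ctx,B)$, where $B\in\{\pm1\}^n$ and $n\le k^{O(1)}$. We call $\Ctx$ the \emph{context}. Write $B^S=\prod_{w\in S}B_w$ and
\[
L_D(\Ctx)=\Big(\sum_{1\le|S|\le D}\E_P[B^S\mid\Ctx]^2\Big)^{1/2}.
\]
The noise operator $U_\nu$ keeps each coordinate of $B$ with probability $\nu$, and otherwise replaces it by a uniform sign.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\PDS_r$ with $r\ge K_0$. By Lemma~\ref{lem:versions}, $\Gau_r(N_\eps,\mu_0)$ is hard. By Theorem~\ref{thm:step}, so is $\Sgn_{r+1}(N_\eps,\mu_*)$, for every small rational $\eps$. Since $\mu_*\ge k^{-C\eps}$ with $C$ depending only on $r$, Lemma~\ref{lem:versions} gives $\PDS_{r+1}$. Together with $\PDS_K\Rightarrow\PDS_{K-1}$, this proves the equivalence. It also shows that $\PDS_{K_0}$ implies $\PDS_K$ for all $K\ge2$.

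For strong hardness, let $(N,\mu)$ be admissible with rational parameter $\eps$. Put $\nu=k^{-\eps/2}$ and $\mu'=\mu/\nu$, which is admissible. Let $P$ and $Q$ be the planted and null laws of $\Sgn_K(N,\mu')$, with empty context. They are obtained by taking signs in an admissible Gaussian problem, so $P\lhd Q$ by Lemma~\ref{lem:contig}. For an independent copy $\tilde x$ of $x$,
\[
L_D^2=\sum_{n=1}^D(\mu')^{2n}\,\E\binom{\ang{x,\tilde x}^K}{n}=O(k^{-\eps}).
\]
Here we used that $\ang{x,\tilde x}$ is hypergeometric or binomial with mean $k^2/N\le1$, so it has bounded moments of every fixed order. Applying $U_\nu$ to $P$ gives the planted law of $\Sgn_K(N,\mu)$. Lemma~\ref{lem:amp} with $A=\eps/4$ now shows that this problem is strongly hard.

Reading only the increasing index tuples gives the claim for $\Hyp_K$. Lemma~\ref{lem:lin}(b), applied to $\Sgn_K(N,2\mu\log k)$, gives it for $\Gau_K$.
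\end{proof}

{\bf Useful lemmas for the proof of Theorem~\ref{thm:main}}

\begin{lem}[Elementary channels]\label{lem:lin}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $Y=S+W$ with $W$ standard Gaussian, and let $\mathcal L$ be a linear map chosen independently of $Y$ with $\norm{\mathcal L}\le1$. We can efficiently produce $\mathcal LS+Z$, where $Z$ is standard Gaussian and independent of $(S,\mathcal L)$.
\item Let $Y$ be a sign with mean $\mu y$, where $y\in\{0,1\}$ is unknown. We can efficiently produce a variable whose law is within negligible total variation of $N(\mu'y,1)$, where $\mu'=\mu/(2\log k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), output $\mathcal LY+(I-\mathcal L\mathcal L^T)^{1/2}W'$ with fresh standard Gaussian $W'$.

For (b), let $\varphi$ be the standard normal density and
\[
J(u)=\big(e^{\mu'(u-\mu'/2)}-1\big)\,\mathbf 1\{|u-\mu'/2|\le\log k\}.
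\]
Then $|J|\le e^{\mu/2}-1\le\mu$, and $\int\varphi J=0$ by symmetry about $\mu'/2$. Sample from the density $\varphi\cdot(1+YJ/\mu)$. The output has density $\varphi\cdot(1+yJ)$, which equals $\varphi(u-\mu'y)$ on $|u-\mu'/2|\le\log k$. The remaining mass is negligible.
\end{proof}

\begin{lem}[Equivalent forms]\label{lem:versions}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\PDS_K$ holds.
\item $\Gau_K(N,\mu)$ is hard for every admissible $(N,\mu)$.
\item There is $C$ such that, for every small rational $\eps$, one of $\Gau_K(N_\eps,\mu)$ and $\Sgn_K(N_\eps,\mu)$ is hard for some efficiently computable $\mu\ge k^{-C\eps}$.
\end{enumerate}
Moreover, $\HPC_K\Rightarrow\PDS_K\Rightarrow\PDS_{K-1}$.
\end{lem}

\begin{proof}
(iii)$\Rightarrow$(ii). By Lemma~\ref{lem:lin}(b), we may assume that the Gaussian problem is the hard one. Given an admissible target, take $\eps$ small enough that $N_\eps$ is at most the target dimension and $\mu$ is at least the target signal. Lower the signal by Lemma~\ref{lem:lin}(a). Then add indices with pure noise, equally many to each block in the partite case. Finally apply a uniform permutation of the indices, within blocks in the partite case.

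(ii)$\Rightarrow$(i). Take signs and read the increasing index tuples. A Gaussian mean $\mu'$ becomes the bias $\bbP(|N(0,1)|\le\mu')\asymp\mu'$, so every admissible bias arises in this way.

(i)$\Rightarrow$(iii). Start from $\Hyp_K(N_\eps,k^{-\eps})$ and write $N=N_\eps$. Lemma~\ref{lem:lin}(b) gives Gaussians $Y_e$ with means $b\mu'\prod_{i\in e}x_i$. For a tuple in $[N]^K$ whose set of entries $s$ has size $n$, form
\[
\binom{k-n}{K-n}^{-1}\sum_{e\supset s}Y_e .
\]
Its mean is $b\mu'\prod_{i\in s}x_i$. Each $e$ is used by $K^K$ tuples. By the Cauchy--Schwarz inequality, this linear map has squared norm at most
\[
K^K\max_{1\le n\le K}\binom{N-n}{K-n}\binom{k-n}{K-n}^{-2}=O\big((N/k^2)^K\big).
\]
After rescaling, Lemma~\ref{lem:lin}(a) gives $\Gau_K(N_\eps,\mu)$ with $\mu\ge k^{-O(\eps)}$.

Applying $U_\mu$ to the hyperedges proves $\HPC_K\Rightarrow\PDS_K$. Summing $\Gau_K(N_\eps,k^{-\eps})$ over its last index and dividing by $\sqrt{N_\eps}$ gives order $K-1$ with signal $k^{1-\eps}/\sqrt{N_\eps}\ge k^{-2\eps}$. This proves the last implication.
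\end{proof}

\begin{lem}[Hardness implies efficient contiguity]\label{lem:contig}
Assume $\PDS_K$ and let $(N,\mu)$ be admissible. The planted and null laws of $\Gau_K(N,\mu)$ satisfy $P\lhd Q$.
\end{lem}

\begin{proof}
We may take $A$ to be an integer. Set $A'=2A+3$. Suppose that an efficient test $T$ has $Q(T\text{ accepts})\le k^{-A'}$ and $P(T\text{ accepts})>k^{-A}$ for infinitely many $k$. Precede $T$ by a uniform permutation of the indices, within blocks in the partite case. Then, for every $x$ in the support of the prior, the function
\[
G(Z)=\bbP(T\text{ accepts }\mu x^{\otimes K}+Z)
\]
has Gaussian mean greater than $k^{-A}$.

Given an instance $Y=2b\mu x^{\otimes K}+W$ of $\Gau_K(N,2\mu)$, run $T$ on $\frac12Y+\frac{\sqrt3}2W'$ for $k^{2A+2}$ independent choices of $W'$. Accept if any run accepts. The type I error is at most $1/k$.

For $b=1$, fix $x$, let $Z=\frac12W+\frac{\sqrt3}2W'$, and let $\mathcal B$ be the event $\{\E[G(Z)\mid W]<k^{-2A-1}\}$. By~\eqref{eq:rev} and $\sqrt G\ge G$,
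\[
k^{-2A-1}\,\bbP(\mathcal B)\ge\E[\mathbf 1_{\mathcal B}\,G(Z)]\ge k^{-2A}\,\bbP(\mathcal B)^2 .
\]
Thus $\bbP(\mathcal B)\le1/k$. Outside $\mathcal B$, all runs reject with probability at most $e^{-k}$. So $\Gau_K(N,2\mu)$ is not hard, which contradicts Lemma~\ref{lem:versions}.
\end{proof}

\begin{lem}[Low-degree moments bound efficient tests]\label{lem:amp}
Let $P$ be the law of $(\Ctx,B)$. Let $Q$ have the same law for $\Ctx$, with $B$ uniform and independent of $\Ctx$. Suppose that $P\lhd Q$, and that for some $A>0$ and every fixed $D$ we have $\E L_D(\Ctx)\le k^{-A}$ for all large $k$. Let $\nu=k^{-\eps}$ with $\eps>0$ fixed. If $F(\Ctx,B)$ is the acceptance probability of an efficient test, then
\[
\big|\E_PF(\Ctx,U_\nu B)-\E_QF(\Ctx,B)\big|=O(k^{-A}).
\]
\end{lem}

\begin{proof}
Let $A'$ be the exponent that Definition~\ref{def:contig} associates with $2A$. Fix $D$ with $2\eps D\ge A'+2A+1$. Let $\hat F_\Ctx(S)$ be the Fourier coefficients of $F(\Ctx,\cdot)$, and put
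\[
\pi=\sum_{|S|\le D}\nu^{|S|}\hat F_\Ctx(S)B^S,\qquad
e=\E[F(\Ctx,U_\nu B)\mid\Ctx,B]-\pi .
\]
By Parseval's identity, $\sum_S\hat F_\Ctx(S)^2\le1$. Hence $|\E_P\pi-\E_QF|\le\E L_D\le k^{-A}$. It remains to bound $\E_P|e|$.

The polynomial $\pi^2$ has degree at most $2D$. By Bonami's lemma, its Fourier coefficients have $\ell_2$ norm at most $3^D$. The Cauchy--Schwarz inequality gives $\E_P[\pi^2\mid\Ctx]\le3^D(1+L_{2D}(\Ctx))$. Therefore $\E_Pe^2=O(1)$.

The function $e$ is the part of $\E[F(\Ctx,U_\nu B)\mid\Ctx,B]$ of degree above $D$, so $\E_Qe^2\le\nu^{2D}$. There are polynomially many coefficients in $\pi$. By sampling, we can therefore efficiently estimate $e$ within $k^{-A}$, with failure probability $2^{-k}$. Consider the test that accepts when the estimate exceeds $2k^{-A}$ in absolute value. Under $Q$, it accepts with probability at most $k^{2A}\nu^{2D}+2^{-k}\le k^{-A'}$. Since $P\lhd Q$, we get $P(|e|>3k^{-A})\le k^{-2A}+2^{-k}$. Finally,
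\[
\E_P|e|\le3k^{-A}+(\E_Pe^2)^{1/2}\,P(|e|>3k^{-A})^{1/2}=O(k^{-A}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

Choose $\eps_0$ so that, for $\eps\le\eps_0$ and large $k$, we have $N\le k^3$ and $\mu\ge\beta\ge k^{-1/10}$. Fix $b\in\{0,1\}$. We draw $x$ from the prior also when $b=0$.

{\bf The one-row experiment.} The context $\Ctx$ consists of $x$, a uniform row index $a\in[N]^{r-1}$, and all the tables
\[
M^{ij}_w=W^{ij}_w+b\mu\,x_w\,x^{\otimes h},\qquad x_w:=x_{w_1}x_{w_2},
\]
where the matrices $W^{ij}$ have i.i.d.\ $N(0,1)$ entries. Put
\[
\eta=b\,x_{a_1}\cdots x_{a_{r-1}},\qquad y_w=\eta x_w .
\]
Given $\Ctx$, the seeds $s^{ijl}$ of row $a$ are independent. Each is a normalized sample from $N(\eta\mu x,I_N)$. Define
\[
\alpha^{ijl}=\frac{\ang{s^{ijl},x}}{\sqrt k},\qquad
c^{ij}=b\mu k^{h/2}\prod_{l=1}^h\alpha^{ijl}.
\]
In this notation, line 5 of Algorithm~\ref{alg:main} computes
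\begin{equation}\label{eq:zeta}
\zeta^i_w=\prod_{j=1}^f\frac{\ang{W^{ij}_w,\xi^{ij}}+x_wc^{ij}}{\beta}.
\end{equation}
Let $\psi_w=\phi(\zeta_w^1,\ldots,\zeta_w^t)-y_w$. Given the context and the seeds, let $B_w$, $w\in[N]^2$, be independent signs with means $\clip(\kappa\psi_w)$. Let $P$ be the law of $(\Ctx,B)$, and let $Q$ replace $B$ by independent uniform signs.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By Lemmas~\ref{lem:sim} and~\ref{lem:mom}, the hypotheses of Lemma~\ref{lem:amp} hold with $A=3r$.

Call a row \emph{real} if it is generated by Algorithm~\ref{alg:main}, and \emph{ideal} if it consists of independent signs with means $\mu_*y_w$. Given $x$ and the tables, the real rows are independent. Rows of either type can be sampled efficiently from $\Ctx$.

Let $T$ be an efficient test. Define a test $F(\Ctx,B)$ that runs $T$ on the following tensor. The rows before $a$ in lexicographic order are real, and the rows after $a$ are ideal. Entry $w$ of row $a$ equals $B_w$ with probability $1/2$, equals $1$ with probability $\mu_*y_w$, and is otherwise a uniform sign.

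If $B$ is uniform, row $a$ is ideal. Now let $(\Ctx,B)\sim P$ and replace $B$ by $U_\nu B$. By Lemma~\ref{lem:size}, no clipping occurs w.o.p. The entries of row $a$ are then conditionally independent with means
\[
\tfrac12\nu\kappa\psi_w+\mu_*y_w=\mu_*\phi(\zeta_w^1,\ldots,\zeta_w^t).
\]
So row $a$ is real, up to negligible total variation.

Averaging over $a$ gives a telescoping sum. The acceptance probabilities of $T$ on all real rows and on all ideal rows therefore differ by at most
\[
N^{r-1}\big|\E_PF(\Ctx,U_\nu B)-\E_QF(\Ctx,B)\big|+k^{-\omega(1)}=O(N^{r-1}k^{-3r})=o(1).
\]
A tensor of ideal rows is an instance of $\Sgn_{r+1}(N,\mu_*)$ under hypothesis $b$.
\end{proof}

{\bf Useful lemmas for the proof of Theorem~\ref{thm:step}}

\begin{lem}[Typical sizes]\label{lem:size}
Uniformly in $(x,a)$, the following hold w.o.p.
\begin{enumerate}[label=(\alph*)]
\item $\alpha^{ijl}=\mu\sqrt{k/N}\,\big(\eta+O(k^{-1/3})\big)$ and $c^{ij}/\beta=\eta+O(k^{-1/3})$.
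\item An independent copy $\tilde\xi^{ij}$ of $\xi^{ij}$ satisfies $\ang{\xi^{ij},\tilde\xi^{ij}}/\beta^2=O(k^{-1/3})$.
\item $|\zeta_w^i|\le\Gamma:=(2\log k/(\beta\delta))^2$ for all $i$ and $w$.
\end{enumerate}
Moreover, $\kappa(|\phi(u)|+1)\le1$ for large $k$ whenever $\max_i|u_i|\le\Gamma$.
\end{lem}

\begin{proof}
Let $u,\tilde u$ be independent samples from $N(\eta\mu x,I_N)$. Gaussian tail bounds give, w.o.p.,
\[
\frac{\ang{u,x}}{\sqrt k}=\eta\mu\sqrt k+O(\log k),\qquad
\norm{u}^2=N\Big(1+O\Big(\frac{\log k}k\Big)\Big),\qquad
\ang{u,\tilde u}=O\Big(\frac{N\log k}k\Big).
\]
Since $\mu\ge k^{-1/10}$, the first two estimates give the formula for $\alpha^{ijl}$. The formula for $c^{ij}$ follows from $\beta=\mu k^{h/2}(\mu\sqrt{k/N})^h$ and $b\eta=\eta$. The last two estimates and $\beta\ge k^{-1/10}$ give (b). Part (c) follows from~\eqref{eq:zeta}, because $\ang{W_w^{ij},\xi^{ij}}$ is standard normal. Finally, $|\phi(u)|\le(4\Gamma)^t$ and $\kappa(4\Gamma)^t=(16/\log^2k)^t$.
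\end{proof}

\begin{lem}[Simulation of one row]\label{lem:sim}
Under $\PDS_r$, the one-row experiment satisfies $P\lhd Q$.
\end{lem}

\begin{proof}
Since $2h=K_0\le r$, the hypothesis $\PDS_{2h}$ holds. Consider an instance of $\Gau_{2h}(N,\mu_0)$, which we call the \emph{source}. Let $x'$ be its planted vector and $v=x'/\sqrt k$. The mean of the source is $0$ or $\Lambda v^{\otimes2h}$, where $\Lambda=\mu_0k^h$. We map the source efficiently to a pair $(\Ctx,B)$. The simulator draws $x$ and $a$ itself, and it does not know $x'$.

{\bf Step 1 (Seeds).} For each $(i,j,l)$ independently, draw $\alpha=\alpha^{ijl}$ from its law in the one-row experiment. Also draw a Haar-distributed isometry $O:\one^\perp\to x^\perp$, extended by $O\one=0$. Set
\[
R^{ijl}=\frac{\alpha}{k}\,x\one^T+\sqrt{\frac{1-\alpha^2}{1-k/N}}\;O .
\]
The component of $v$ in $\one^\perp$ has norm $\sqrt{1-k/N}$. Hence, for every fixed $x'$,
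\[
s^{ijl}:=R^{ijl}v=\alpha\,\frac{x}{\sqrt k}+\sqrt{1-\alpha^2}\,u,
\]
where $u$ is a uniform unit vector in $x^\perp$, independent of $\alpha$. These vectors are independent and have exactly the law of the seeds. The simulator does not know them, but it knows all $\alpha^{ijl}$ and $c^{ij}$.

By Lemma~\ref{lem:size}(a), $|\alpha|\sqrt{N/k}\le1$ w.o.p., and then $\norm{R^{ijl}}\le2$. Put $R^{ij}=R^{ij1}\otimes\cdots\otimes R^{ijh}$, so that $\xi^{ij}=R^{ij}v^{\otimes h}$.

{\bf Step 2 (Hidden signs).} We define a known linear map $\Sigma$ such that $\varsigma:=\Sigma v^{\otimes h}$ lies in $\{\pm1\}^{N^2}$.

For the uniform prior, let $\Sigma u=k^{-2}\ang{\one^{\otimes4},u}\,\one_{N^2}$. Then $\varsigma$ is the all-ones vector and $\norm\Sigma=N^3/k^2$.

For the partite prior, let $H$ be block diagonal with one $q\times q$ Sylvester--Hadamard matrix for each block. Order the rows in each block so that the all-ones row sits at the index where $x$ equals $1$. Since $x'$ selects one column in each block, $Hx'\in\{\pm1\}^N$, and $Hx'$ equals $1$ on the support of $x$. Let $\Sigma=k\,H\otimes H$. Then $\varsigma=Hx'\otimes Hx'$ and $\norm\Sigma=N$.

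In both cases,
\begin{equation}\label{eq:sigma}
\norm\Sigma\le N^{h/2+1}/k^2,\qquad \varsigma_w^f=1\ \text{ for all }w,\qquad \varsigma_w=1\ \text{ whenever }x_w=1 .
\end{equation}

{\bf Step 3 (Tables).} For each $(i,j)$ independently, draw a standard Gaussian vector $g^{ij}\in\bbR^{N^2}$ and a standard Gaussian matrix $G^{ij}\in\bbR^{N^2\times N^h}$. We drop the superscripts when convenient. Let $\tau_w=\varsigma_wg_w$ and $\omega=1-\sqrt{1-2\delta^2}\le2\delta^2$. Consider the matrix
\[
S=\sqrt2\,\delta\,\tau\xi^T-\omega\,G\xi\xi^T .
\]
It is the image of $v^{\otimes2h}$ under the known linear map
\[
\mathcal L^{ij}=\big(\sqrt2\,\delta\operatorname{diag}(g)\Sigma-\omega GR\big)\otimes R .
\]
W.o.p.\ we have $\max_w|g_w|\le\log k$, $\norm G\le3N^{h/2}$ and $\norm R\le2^h$. By~\eqref{eq:sigma} and~\eqref{eq:par},
\[
\norm{\mathcal L^{ij}}=O\big(\delta N^{h/2+1}k^{-2}\log k\big)=O(\Lambda/\log k).
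\]
So w.o.p.\ the $ft$ maps $\mathcal L^{ij}/\Lambda$, stacked together, have norm at most one. If this fails, the simulator returns an arbitrary output, which changes all laws negligibly.

Apply Lemma~\ref{lem:lin}(a) to the source with the stacked map. We obtain matrices $X^{ij}=S^{ij}+Z^{ij}$ if the source is planted, and $X^{ij}=Z^{ij}$ if it is null. The $Z^{ij}$ are standard Gaussian and independent of each other, of $x'$, and of all earlier draws. Set
\[
W^{ij}=\frac{G^{ij}+X^{ij}}{\sqrt2},\qquad M_w^{ij}=W_w^{ij}+b\mu x_wx^{\otimes h}.
\]

{\bf Step 4 (Output signs).} Compute
\[
\hat\zeta^i_w=\prod_{j=1}^f\frac{g^{ij}_w/\delta+x_wc^{ij}}{\beta},
\]
and draw independent signs $B_w$ with means $\clip\big(\kappa(\phi(\hat\zeta_w^1,\ldots,\hat\zeta_w^t)-y_w)\big)$. W.o.p.\ all $|\hat\zeta_w^i|\le\Gamma$, so clipping changes the law only negligibly. By~\eqref{eq:sigma}, the value of $\hat\zeta^i_w$ is unchanged if every $g_w^{ij}$ is replaced by $\tau_w^{ij}$. Indeed, $\tau_w^{ij}=g_w^{ij}$ when $x_w=1$, and the product contains the factor $\varsigma_w^f=1$ when $x_w=0$.

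{\bf Step 5 (Planted source).} Condition on $x,a,x'$ and the seeds. The variables $\tau_w^{ij}$ are i.i.d.\ $N(0,1)$, and
\[
W_w=\delta\tau_w\xi+\frac{G_w-\omega\ang{G_w,\xi}\xi+Z_w}{\sqrt2}.
\]
The second term is independent of $\tau_w$. Its covariance is $I-\delta^2\xi\xi^T$, because $((1-\omega)^2+1)/2=1-\delta^2$. Thus the pairs $(W_w^{ij},\tau_w^{ij})$ are independent and centered Gaussian, with
\[
\operatorname{Cov}(W_w)=I,\qquad \E[\tau_w\mid W_w]=\delta\ang{W_w,\xi}.
\]
In particular, the matrices $W^{ij}$ are standard Gaussian and independent of the seeds, as in the one-row experiment.

Now condition also on the tables. The $\tau_w^{ij}$ remain independent. Hence the $\hat\zeta_w^i$ are independent, and $\hat\zeta_w^i$ has mean $\zeta_w^i$ by~\eqref{eq:zeta}. Since $\phi$ is multilinear, the $B_w$ are independent with means $\kappa\psi_w$, up to the negligible effect of clipping. The output is therefore within negligible total variation of $P$.

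{\bf Step 6 (Null source).} Now $W^{ij}=(G^{ij}+Z^{ij})/\sqrt2$. So the context has the correct law, and the tables are independent of all $g^{ij}$ and $\alpha^{ijl}$ given $(x,a)$. Condition on $\Ctx$ and on values of the $\alpha^{ijl}$ that satisfy Lemma~\ref{lem:size}(a). The $\hat\zeta_w^i$ are independent, with means
\[
x_w\prod_j(c^{ij}/\beta)=y_w+O(k^{-1/3}).
\]
By multilinearity and~\eqref{eq:flat}, the $B_w$ are independent with means $O(k^{-m/3})$. Their joint density with respect to uniform signs is at most $(1+O(k^{-m/3}))^{N^2}\le2$. Every event therefore has probability at most twice its $Q$-probability, plus a negligible term.

{\bf Step 7 (Conclusion).} Given $A$, let $A'$ be the exponent that Lemma~\ref{lem:contig} associates with $A+1$ for the source. Suppose an efficient test accepts with probability at most $k^{-A'-1}$ under $Q$. By Step 6, its composition with the simulator accepts a null source with probability at most $k^{-A'}$. It then accepts a planted source with probability at most $k^{-A-1}$. By Step 5, the test accepts with probability at most $k^{-A}$ under $P$.
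\end{proof}

\begin{lem}[Moments of one row]\label{lem:mom}
For every fixed $D$, the one-row experiment satisfies $\E L_D(\Ctx)\le k^{-3r}$ for all large $k$.
\end{lem}

\begin{proof}
Condition on $(x,a)$ throughout; all bounds are uniform in them. Put $u_w^i=\zeta_w^i-y_w$.

First fix $i$. Let $\tilde u_w^i$ use the same tables and an independent copy of the seeds. Write $\E_W$ for expectation over the tables with both sets of seeds fixed. By~\eqref{eq:zeta} and Lemma~\ref{lem:size}, w.o.p.\ over the seeds,
\begin{align*}
\E_W\zeta_w^i&=x_w\prod_j\frac{c^{ij}}{\beta}=y_w+O(k^{-1/3}),\\
\E_W[\zeta_w^i\tilde\zeta_w^i]&=\prod_j\frac{\ang{\xi^{ij},\tilde\xi^{ij}}+x_wc^{ij}\tilde c^{ij}}{\beta^2}=y_w+O(k^{-1/3}).
\end{align*}
Since $y_w^2=y_w$, it follows that $\E_W[u_w^i\tilde u_w^i]=O(k^{-1/3})$ for all $w$, w.o.p. On the exceptional event this quantity is still polynomially bounded, because the seeds are unit vectors. Distinct rows of the tables are independent. So, for every set $S$ of at most $D$ columns,
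\begin{equation}\label{eq:onecopy}
\E\Big[\E\Big[\prod_{w\in S}u_w^i\Bigm|\Ctx\Big]^2\Big]
=\E\prod_{w\in S}\E_W[u_w^i\tilde u_w^i]=O(k^{-|S|/3}).
\end{equation}

By~\eqref{eq:flat}, $\psi_w$ is a multilinear polynomial in $u_w^1,\ldots,u_w^t$. Its coefficients are bounded, and all its monomials have degree at least $m$. Hence $\prod_{w\in S}\psi_w$ is a linear combination, with boundedly many terms and bounded coefficients, of products
\[
\prod_{i=1}^t\prod_{w\in S_i}u_w^i,\qquad S_i\subset S,\qquad\sum_i|S_i|\ge m|S| .
\]
Different values of $i$ use independent tables and independent seeds. The conditional expectation of such a product given $\Ctx$ is therefore a product of $t$ independent variables. By~\eqref{eq:onecopy}, its second moment is $O(k^{-m|S|/3})$.

Clipping occurs with negligible probability, and $\psi_w$ has polynomially bounded moments of every fixed order. So $\E[B^S\mid\Ctx]$ differs negligibly in $L^2$ from $\kappa^{|S|}\E[\prod_{w\in S}\psi_w\mid\Ctx]$. Using $\kappa\le1$, $N^2\le k^6$ and $m=30r$, we obtain
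\[
\E L_D(\Ctx)^2=O\Big(\sum_{n=1}^DN^{2n}k^{-mn/3}\Big)=O(k^{6-10r}).
\]
Thus $\E L_D(\Ctx)=O(k^{3-5r})=o(k^{-3r})$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:pca} and~\ref{cor:dtbm}}

Below, $k$ is a function of $p$, and polynomially many values of $p$ may share the same $k$. This causes no loss of uniformity. Both hypotheses can be sampled efficiently, so a reduction can estimate the advantage of a given test at each such $p$ and use the best one.

\begin{proof}[Proof of Corollary~\ref{cor:pca}]
Let $\eps'>0$ be small and rational. Take $k=\lfloor p^{\eps'}\rfloor$, $N=N_{\eps'}$, $\mu=k^{-\eps'}$ and
\[
n_j=\Big\lfloor\frac{a_j}{\eps'(2+2\eps')}\Big\rfloor .
\]
Then $N^{n_j}\le p_j$ for large $p$. By Theorem~\ref{thm:main}, $\Gau_n(N,\mu)$ is strongly hard for $n=\sum_jn_j$. Group its modes into $K$ groups of sizes $n_1,\ldots,n_K$. Apply independent Haar isometries $\bbR^{N^{n_j}}\to\bbR^{p_j}$, using Lemma~\ref{lem:lin}(a). The result is model~\eqref{eq:pca} with the spherical prior and strength
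\[
\mu k^{n/2}\ge(p_1\cdots p_K)^{1/4-O(\eps')}.
\]
Take $\eps'$ small enough, and lower the strength to $\lambda$.

For the Rademacher prior, let $k$ be the least integer with $N_{\eps'}\ge p$, so that $N_{\eps'}=O(p)$. Start from the partite problem $\Gau_K(N_{\eps'},k^{-\eps'})$. On each mode, apply the orthogonal matrix $H/\sqrt q$, where $H$ is block diagonal with $q\times q$ Hadamard blocks. Then multiply the coordinates by independent uniform signs and keep the first $p$. This sends $x$ to $q^{-1/2}$ times a uniform sign vector, independently across modes. The strength is $k^{-\eps'}(p/q)^{K/2}\ge p^{K/4-O(\eps')}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dtbm}]
Let $\lambda=p^{(K+\gamma)/2}/2$ and $\lambda_0=2\max(\lambda,p^{1/4})$. Since $\gamma<-K/2$, Corollary~\ref{cor:pca} applies at strength $\lambda_0$ in dimensions $p\times\cdots\times p$. By Lemma~\ref{lem:lin}(a), split such an instance into $\tY_1$ and $\tY_2$, with independent noises and strengths $\lambda$ and $\lambda_0/2$.

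Let $\sigma=p^{K/2}/\lambda$. Under the planted hypothesis,
\[
\sigma\tY_1=(\sqrt p\,v_1)\otimes\cdots\otimes(\sqrt p\,v_K)+\sigma\tW .
\]
This is a dTBM with clusters $z_j=\operatorname{sign}(v_j)$. The degree $\theta_j(i)$ is $|v_j(i)|$ divided by its cluster average, and it equals one under the Rademacher prior. The two rows of each unfolding of the core point in opposite directions. Hence $\Delta_{\min}=2$ and $\Delta_{\min}^2/\sigma^2=p^\gamma$. The cluster proportions converge in probability to $1/2$, and the row norms converge to a positive constant. After multiplying the data by a fixed constant, the parameters lie in $\mathcal P(\gamma)$ with probability tending to one.

Run the estimator on these data and encode each $\hat z_j$ as a sign vector. Accept if
\[
p^{-K/2}\,\big|\ang{\tY_2,\hat z_1\otimes\cdots\otimes\hat z_K}\big|>\log p .
\]
Under the null, the normalized inner product is $N(0,1)$, so the test accepts with probability $o(1)$. Under the planted hypothesis, $\norm{v_j}_1\ge(\sqrt{2/\pi}-o(1))\sqrt p$ with probability tending to one. On this event, $\ell(\hat z_j,z_j)\le1/10$ implies
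\[
|\ang{\hat z_j,v_j}|\ge\norm{v_j}_1-2\sqrt{p/10}\ge\sqrt p/10 .
\]
If this holds on all modes, the conditional mean of the normalized inner product is at least $10^{-K}p^{1/4}$ in absolute value. The test then accepts with probability $1-o(1)$.

By strong hardness, the probability that all $K$ losses are at most $1/10$ must tend to zero. Hence the sum of the $K$ expected losses is at least $1/10-o(1)$, which proves the claim.
\end{proof}

\end{document}
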